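\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.3cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\FMeix}{Meix^{+}}
\DeclareMathOperator{\FPoiss}{Poiss^{+}}
\DeclareMathOperator{\Poiss}{Poiss}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dvt}{d_{TV}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dN}{\widetilde{\mathrm{d}}_{N}}
\newcommand{\SC}{\nu_{\mathrm{SC}}}
\newcommand{\MP}{\nu_{\mathrm{MP}}}

\title{A short proof of the cutoff profile for quantum Brownian motion}
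\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}\textbf{Abstract}\end{center}

Freslon, Teyssier and Wang determined the cutoff profile of Brownian motion on the free orthogonal quantum groups. We give a short proof of their theorem, which treats the whole cutoff window at once and uses only the recurrence relation and elementary properties of Chebyshev polynomials. It yields an error term of order $\ln(N)/N^{2}$, and it also applies to quantum permutations and quantum random transpositions.

\medskip
\begin{center}\textbf{Résumé}\end{center}

Freslon, Teyssier et Wang ont déterminé le profil de coupure du mouvement brownien sur les groupes quantiques orthogonaux libres. Nous donnons une preuve courte de leur théorème, qui traite toute la fenêtre de coupure d'un seul coup et n'utilise que des propriétés élémentaires des polynômes de Tchebychev. Elle fournit un terme d'erreur d'ordre $\ln(N)/N^{2}$ et s'applique aussi aux permutations quantiques et aux transpositions aléatoires quantiques.

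\section{Introduction}

Consider a sequence of Markov processes indexed by an integer $N$, and write $\mathrm{d}_{N}(t)$ for the distance between the law of the $N$-th process at time $t$ and its equilibrium, measured in \emph{total variation}:
\begin{equation*}
\dvt(\mu,\nu)=\sup_{A}\,\big(\nu(A)-\mu(A)\big).
\end{equation*}
There is a \emph{cutoff} at time $t_{N}$ if $\mathrm{d}_{N}(st_{N})$ tends to $1$ for $0<s<1$ and to $0$ for $s>1$. When the transition takes place on a scale $s_{N}=o(t_{N})$ and $\mathrm{d}_{N}(t_{N}+cs_{N})$ converges for every $c\in\R$, the limit, as a function of $c$, is called the \emph{cutoff profile}. The basic example is the random transposition shuffle. Its cutoff was discovered by P.~Diaconis and M.~Shahshahani \cite{DS}, and its profile $\dvt(\Poiss(1+e^{-c}),\Poiss(1))$ was found by L.~Teyssier \cite{Tey}.

These questions also make sense on compact quantum groups, where the first cutoff results are due to A.~Freslon \cite{Fre}. The main theorem of A.~Freslon, L.~Teyssier and S.~Wang in \cite{FTW} concerns Brownian motion $(\psi_{t})_{t\geqslant0}$ on the free orthogonal quantum group $O_{N}^{+}$. It states that for every $c\in\R$,
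\begin{equation*}
\dN\left(\psi_{N\ln(N)+cN},h\right)\xrightarrow[N\to\infty]{}\dvt\left(\FPoiss\left(e^{2c},-e^{-c}\right)\ast\delta_{e^{c}+e^{-c}},\SC\right),
\end{equation*}
where $h$ is the Haar state, $\dN$ the quantum total variation distance, $\FPoiss$ the free Poisson law and $\SC$ the semicircle law. Our purpose is to give a simpler proof of this result.

The problem amounts to understanding a probability measure $m$ on $\R$ from its Chebyshev moments $a_{n}$, which tend to $e^{-cn}$. For $c>0$ one can sum the Chebyshev series. For $c<0$ the series diverges, because $m$ has an atom outside the support of $\SC$, and this is where the difficulty lies. The authors of \cite{FTW} treat the two cases separately. In the second one they expand the eigenvalues of the process by means of trigonometric power sums, find the position and the mass of the atom following an idea of P.~Biane \cite[Sec 12.2]{Bia}, subtract it, estimate the remainder, and identify the limit with the help of free cumulants. J.~Delhaye has since shown that the cumulants can be avoided \cite{Del1,Del2}. His papers deal with unitary and reflection quantum groups, for which they give the profile when $c>0$ and a lower bound when $c<0$.

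Our proof never computes the atom. Cassini's identity $P_{n}^{2}-P_{n-1}P_{n+1}=1$ shows that the ratios $a_{n}/a_{n-1}$ decrease very rapidly to a limit $r$ close to $e^{-c}$. We then \emph{multiply $m$ by the polynomial $1-rx+r^{2}$}. By the Chebyshev recurrence, this almost cancels all the moments of positive order, so that
\begin{equation*}
(1-rx+r^{2})\dd m(x)=(1+o(1))\dd\SC(x)
\end{equation*}
whatever the sign of $c$. The distance from $m$ to $\SC$ depends only on the restriction of $m$ to $(-2,2)$, and the theorem follows by bounded convergence.

Several ingredients have earlier sources. The reduction to a measure on the line is the one used in \cite{FTW}, based on \cite{Bra,CFK}. The proof in \cite{FTW} also rests on the fact that $(a_{n})$ is nearly geometric, although this is obtained and used differently there. Logarithmic derivatives of Chebyshev polynomials are bounded through their zeros as in \cite[Lem 1.7]{FHLUZ}. Multiplication of a measure by a polynomial is the classical Christoffel transform, and the limiting density is a Bernstein--Szeg\H{o} weight \cite[Sec 2.5 and 2.6]{Sze}. Lastly, the differences $a_{n}-ra_{n-1}$ which we estimate are the integrals of $P_{n}-rP_{n-1}$, and it is noted in \cite{Del1} that for $r=e^{-c}$ these are the orthogonal polynomials of the limit law.

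Section \ref{sec:prelim} recalls the objects appearing in the statement. The proof is in Section \ref{sec:orth}, where we also deduce the cutoff and a rate of convergence. Section \ref{sec:perm}, which is not needed for the main theorem, obtains the three profiles of \cite{FTW} for quantum permutations by the same method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Free orthogonal quantum groups}

The Chebyshev polynomials are defined by $P_{-1}=0$, $P_{0}=1$ and
\begin{equation}\label{eq:rec}
xP_{n}=P_{n+1}+P_{n-1}\qquad(n\geqslant0).
\end{equation}
Thus $P_{n}$ is monic of degree $n$ and $P_{n}(2\cos u)=\sin((n+1)u)/\sin u$. Its zeros lie in $I=(-2,2)$, it is bounded by $n+1$ on $I$, and the family $(P_{n})_{n\geqslant0}$ is orthonormal for the semicircle law $\mathrm{d}\SC=\frac{1}{2\pi}\sqrt{4-x^{2}}\,\mathbf{1}_{I}\dd x$. By \eqref{eq:rec}, $P_{n}^{2}-P_{n-1}P_{n+1}$ does not depend on $n$, which gives Cassini's identity
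\begin{equation}\label{eq:cassini}
P_{n}^{2}-P_{n-1}P_{n+1}=1.
\end{equation}

Let $N\geqslant3$. The quantum group $O_{N}^{+}$ of Sh.~Wang \cite{Wan1} is given by the universal unital $*$-algebra $\O(O_{N}^{+})$ generated by the self-adjoint entries of an $N\times N$ orthogonal matrix $(u_{ij})$, with coproduct $\Delta(u_{ij})=\sum_{k}u_{ik}\otimes u_{kj}$. Linear forms are convolved by $\varphi\ast\psi=(\varphi\otimes\psi)\circ\Delta$, and $h$ denotes the Haar state. Set $\chi=\sum_{i}u_{ii}$. By T.~Banica's theorem \cite{Ban1}, the irreducible representations form a sequence $(u^{n})_{n\geqslant0}$, where $u^{n}$ has character $P_{n}(\chi)$ and dimension $P_{n}(N)$. In particular, the law of $\chi$ under $h$ is $\SC$.

The coefficients $u^{n}_{ij}$ form a basis of $\O(O_{N}^{+})$, and $\E(u^{n}_{ij})=\delta_{ij}P_{n}(\chi)/P_{n}(N)$ defines a projection onto $\C[\chi]$. A state $\psi$ is \emph{central} if $\psi=\psi\circ\E$; this holds for $h$. \emph{Brownian motion} is the convolution semigroup of central states $(\psi_{t})_{t\geqslant0}$, provided by \cite[Thm 10.2]{CFK}, such that
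\begin{equation}\label{eq:BM}
\psi_{t}\big(P_{n}(\chi)\big)=P_{n}(N)\exp\left(-t\,\frac{P_{n}'(N)}{P_{n}(N)}\right).
\end{equation}

\subsection{The total variation distance}

Every state on $\O(O_{N}^{+})$ extends to the enveloping C*-algebra $C(O_{N}^{+})$. As in \cite{FTW}, we set $\dN(\varphi,\psi)=\frac12\|\varphi-\psi\|$, the norm being that of the dual space $C(O_{N}^{+})^{*}$. The law of $\chi$ under a state $\psi$ is a compactly supported probability measure $m$ on $\R$, and it is a standard fact that for central $\psi$,
\begin{equation}\label{eq:reduction}
\dN(\psi,h)=\dvt(m,\SC).
\end{equation}
We recall the reason. In Sweedler's notation, Schur orthogonality gives $\E(x)=h(S(x_{(1)})x_{(3)})\,x_{(2)}$, where $S$ is the antipode. Since $h$ is a trace and $S$ preserves adjoints, $\E(x^{*}x)=(h\otimes\id)(y^{*}y)$ with $y=x_{(3)}S(x_{(1)})\otimes x_{(2)}$. Composition with $\E$ therefore sends states to states, so $\E$ is contractive on self-adjoint elements. Hence the hermitian form $\psi-h=(\psi-h)\circ\E$ has the same norm as its restriction to $\C[\chi]$, namely $2\dvt(m,\SC)$.

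If the restriction to $I$ of a probability measure $m$ has a density $g$ with respect to $\SC$, then
\begin{equation}\label{eq:onesided}
\dvt(m,\SC)=\int_{I}(1-g)_{+}\dd\SC .
\end{equation}
Indeed, $\SC(A)-m(A)$ is largest for $A=\{x\in I: g(x)<1\}$.

\subsection{The limit laws}

The free Poisson law $\FPoiss(\lambda,\alpha)$ and the free Meixner law $\FMeix(a,b)$ (see \cite{NS,BB}) are the probability measures whose absolutely continuous parts are respectively
\begin{equation*}
\frac{\sqrt{\big(4\lambda\alpha^{2}-(y-\alpha(1+\lambda))^{2}\big)_{+}}}{2\pi\alpha y}\dd y
\qquad\text{and}\qquad
\frac{\sqrt{\big(4(1+b)-(y-a)^{2}\big)_{+}}}{2\pi(1+ay+by^{2})}\dd y,
\end{equation*}
any remaining mass being carried by the real zeros of the denominator. For $\beta\geqslant0$, put
\begin{equation*}
w_{\beta}(x)=1-\beta x+\beta^{2}=(\beta-x/2)^{2}+1-x^{2}/4,
\end{equation*}
which is positive on $I$. Let $\beta=e^{-c}$. Substituting $y=x-\beta-\beta^{-1}$ in the first density and $y=x-\beta$ in the second shows that both $\FPoiss(\beta^{-2},-\beta)\ast\delta_{\beta+\beta^{-1}}$ and $\FMeix(-\beta,0)\ast\delta_{\beta}$ equal $w_{\beta}^{-1}\SC$ away from the point $\beta+\beta^{-1}\notin I$. By \eqref{eq:onesided}, their common distance to $\SC=\FMeix(0,0)$ is
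\begin{equation}\label{eq:f}
f(c)=\int_{I}\left(1-\frac{1}{w_{\beta}}\right)_{+}\dd\SC .
\end{equation}

\section{The quantum orthogonal Brownian motion}\label{sec:orth}

We now prove the main theorem of \cite{FTW}.

\begin{thm}[Freslon--Teyssier--Wang]\label{thm:main}
Let $c\in\R$ and $t_{c}=N\ln(N)+cN$. Then
\begin{align*}
\dN(\psi_{t_{c}},h)\xrightarrow[N\to\infty]{}f(c)
&=\dvt\left(\FPoiss\left(e^{2c},-e^{-c}\right)\ast\delta_{e^{c}+e^{-c}},\SC\right)\\
&=\dvt\left(\FMeix\left(-e^{-c},0\right)\ast\delta_{e^{-c}},\FMeix(0,0)\right).
\end{align*}
\end{thm}

\subsection{Cutoff profile}

A positive sequence is geometric exactly when $a_{n}^{2}=a_{n-1}a_{n+1}$ for all $n$. We will use an approximate version of this remark.

\begin{lem}\label{lem:geom}
Let $0<\theta\leqslant1/2$, and let $(a_{n})_{n\geqslant0}$ be positive numbers with $a_{0}=1$ and
\begin{equation}\label{eq:H}
0\leqslant\ln\frac{a_{n}^{2}}{a_{n-1}a_{n+1}}\leqslant\theta^{n}\qquad(n\geqslant1).
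\end{equation}
Then there is $r\in[0,a_{1}]$ such that $0\leqslant a_{n}-ra_{n-1}\leqslant2(a_{1}\theta)^{n}$ for all $n\geqslant1$.
\end{lem}

\begin{proof}
The ratios $r_{n}=a_{n}/a_{n-1}$ decrease from $r_{1}=a_{1}$ to a limit $r\geqslant0$, and
\begin{equation*}
r_{n}-r_{n+1}\leqslant r_{n}\ln(r_{n}/r_{n+1})\leqslant a_{1}\theta^{n}.
\end{equation*}
Summing gives $0\leqslant r_{n}-r\leqslant2a_{1}\theta^{n}$. It remains to multiply by $a_{n-1}\leqslant a_{1}^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\beta=e^{-c}$, and take $N$ large enough that $t=t_{c}$ is positive. Let $m$ be the law of $\chi$ under $\psi_{t}$ and let $a_{n}=\int P_{n}\dd m$. These numbers are given by \eqref{eq:BM}. In particular, $a_{0}=1$ and $a_{1}=Ne^{-t/N}=\beta$.

\medskip
\emph{Step 1: the moments are almost geometric.} For $n\geqslant1$, the polynomial $R=P_{n-1}P_{n+1}$ is monic of degree $2n$ with all its zeros in $I$. Hence $R(N)\geqslant(N-2)^{2n}$ and $0\leqslant R'(N)/R(N)\leqslant2n/(N-2)$. As $P_{n}^{2}/R=1+1/R$ by \eqref{eq:cassini}, formula \eqref{eq:BM} gives
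\begin{equation*}
\ln\frac{a_{n}^{2}}{a_{n-1}a_{n+1}}=\ln\left(1+\frac{1}{R(N)}\right)+\frac{t\,R'(N)}{R(N)(R(N)+1)}\in\left[0,\frac{1+2nt/(N-2)}{(N-2)^{2n}}\right].
\end{equation*}
By Bernoulli's inequality, \eqref{eq:H} holds with
\begin{equation*}
\theta=\frac{1+2t/(N-2)}{(N-2)^{2}}=O\left(\frac{\ln(N)}{N^{2}}\right).
\end{equation*}
For $N$ large, $\theta$ and $\beta\theta$ are at most $1/2$, and Lemma \ref{lem:geom} provides $r\in[0,\beta]$ such that the numbers $b_{n}=a_{n}-ra_{n-1}$ satisfy
\begin{equation}\label{eq:b}
0\leqslant b_{n}\leqslant2(\beta\theta)^{n}\qquad(n\geqslant1).
\end{equation}
The case $n=1$ says that $r=\beta+O(\theta)$. We also set $a_{-1}=0$ and $b_{0}=1$.

\medskip
\emph{Step 2: multiplication by $w_{r}$.} By the recurrence \eqref{eq:rec}, for every $n\geqslant0$,
\begin{equation*}
\int P_{n}w_{r}\dd m=(1+r^{2})a_{n}-r(a_{n+1}+a_{n-1})=b_{n}-rb_{n+1}.
\end{equation*}
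By \eqref{eq:b}, the series $G=\sum_{n\geqslant0}(b_{n}-rb_{n+1})P_{n}$ converges uniformly on $I$, and
\begin{equation}\label{eq:G}
\sup_{I}|G-1|\leqslant(1+r)\sum_{n\geqslant1}(n+1)b_{n}=O(\theta).
\end{equation}
The compactly supported signed measures $w_{r}m$ and $G\SC$ give the same integral to every $P_{n}$. By the Weierstrass approximation theorem,
\begin{equation}\label{eq:key}
w_{r}\,m=G\,\SC .
\end{equation}
Since $w_{r}>0$ on $I$, the restriction of $m$ to $I$ has density $G/w_{r}$, and \eqref{eq:reduction} and \eqref{eq:onesided} yield
\begin{equation}\label{eq:dist}
\dN(\psi_{t_{c}},h)=\int_{I}\left(1-\frac{G}{w_{r}}\right)_{+}\dd\SC .
\end{equation}
As $N\to\infty$, we have $G\to1$ uniformly and $r\to\beta$. The integrand thus eventually lies in $[0,1]$ and converges pointwise to that of \eqref{eq:f}, so the integral tends to $f(c)$.
\end{proof}

\subsection{Further results}

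The cutoff and a rate of convergence can be read off from the proof.

\begin{cor}
Brownian motion on $O_{N}^{+}$ has a cutoff at time $N\ln(N)$. Moreover, uniformly for $c$ in a bounded set,
\begin{equation*}
\dN(\psi_{t_{c}},h)=f(c)+O\left(\frac{\ln(N)}{N^{2}}\right).
\end{equation*}
\end{cor}

\begin{proof}
By bounded convergence in \eqref{eq:f}, the function $f$ is continuous, with limit $1$ at $-\infty$ and $0$ at $+\infty$. Since $\psi_{t+s}-h=(\psi_{t}-h)\ast\psi_{s}$ and convolution with a state is a contraction, $\dN(\psi_{t},h)$ is non-increasing in $t$. The cutoff therefore follows from Theorem \ref{thm:main}.

The function $(g,w)\mapsto(1-g/w)_{+}$ is $2$-Lipschitz in each variable on $[1/2,\infty)\times(0,\infty)$. For $N$ large, the integrals \eqref{eq:dist} and \eqref{eq:f} thus differ by at most $2\sup_{I}|G-1|+2\sup_{I}|w_{r}-w_{\beta}|$. This is $O(\theta)$ by \eqref{eq:b} and \eqref{eq:G}, and all the constants involved stay bounded when $c$ does.
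\end{proof}

\begin{rem}
Identity \eqref{eq:key} holds on all of $\R$. It shows that the singular part of $m$, if there is one, is a single atom at the zero $r+r^{-1}$ of $w_{r}$. This is the atom found in \cite{FTW} for $c<0$.
\end{rem}

\section{Quantum permutations}\label{sec:perm}

The quantum permutation group $S_{N}^{+}$ of \cite{Wan2} is obtained by requiring in addition that the $u_{ij}$ be projections. We assume $N\geqslant7$ and keep the notations $\chi$, $h$ and $\dN$. By \cite{Ban2}, the irreducible characters are the $Q_{n}(\chi)$, where $Q_{n}(x)=P_{2n}(\sqrt{x})$, and the dimensions are the $Q_{n}(N)$. The polynomial $Q_{n}$ is monic of degree $n$, has its zeros in $J=(0,4)$, and is bounded by $2n+1$ on $J$. These polynomials are orthonormal for $\MP=\FPoiss(1,1)$, which is the law of $\chi$ under $h$. We have $Q_{0}=1$, $Q_{1}=x-1$ and, for $n\geqslant1$,
\begin{equation}\label{eq:Q}
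xQ_{n}=Q_{n+1}+2Q_{n}+Q_{n-1},\qquad Q_{n}^{2}-Q_{n-1}Q_{n+1}=x.
\end{equation}
Formulas \eqref{eq:reduction} and \eqref{eq:onesided} hold for $J$ and $\MP$, with the same proofs.

Brownian motion $(\psi_{t})$ on $S_{N}^{+}$ is defined by \eqref{eq:BM} with $Q_{n}$ in place of $P_{n}$, see \cite[Thm 10.10]{FKS}. The \emph{pure} quantum transposition walk of \cite{Fre} is driven by the central state $\varphi_{\mathrm{tr}}:Q_{n}(\chi)\mapsto Q_{n}(N-2)$. The \emph{lazy} walk is driven by $\varphi=\frac{N-1}{N}\varphi_{\mathrm{tr}}+\frac{1}{N}\varepsilon$, where $\varepsilon$ is the counit. We write $D_{s}$ for dilation by the factor $s$.

\begin{thm}[Freslon--Teyssier--Wang]\label{thm:perm}
Let $c\in\R$, $\beta=e^{-c}$ and $k_{c}=\lceil t_{c}/2\rceil$. On $S_{N}^{+}$, the three distances $\dN(\psi_{t_{c}},h)$, $\dN(\varphi_{\mathrm{tr}}^{\ast k_{c}},h)$ and $\dN(\varphi^{\ast k_{c}},h)$ converge to\footnote{This is the formula in the introduction of \cite{FTW}. In Section 4 of the arXiv version, the two parameters of the last law are interchanged.}
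\begin{equation*}
\dvt\left(D_{\sqrt{1+\beta}}\left(\FMeix\left(\frac{1-\beta}{\sqrt{1+\beta}},\frac{-\beta}{1+\beta}\right)\right)\ast\delta_{\beta},\,\FMeix(1,0)\right).
\end{equation*}
\end{thm}

\begin{proof}
For $r\geqslant0$, set $v_{r}(x)=(1+r)^{2}-rx$, which is positive on $J$. Translate both laws in the statement by $1$. The second becomes $\MP$. For the first, with Meixner parameters $a,b$ and $x=\sqrt{1+\beta}\,y+1+\beta$, we have
\begin{equation*}
4(1+b)-(y-a)^{2}=\frac{x(4-x)}{1+\beta},\qquad 1+ay+by^{2}=\frac{x\,v_{\beta}(x)}{(1+\beta)^{2}},
\end{equation*}
so its restriction to $J$ has density $(1+\beta)/v_{\beta}$ with respect to $\MP$. By \eqref{eq:onesided} and bounded convergence, it is enough to show that the law $m$ of $\chi$ has a density on $J$ which converges pointwise to $(1+\beta)/v_{\beta}$.

This holds as soon as the numbers $a_{n}=\int Q_{n}\dd m$ are positive and satisfy \eqref{eq:H} with $\theta\to0$ and $a_{1}\to\beta$. Indeed, take $r$ from Lemma \ref{lem:geom} and define $b_{n}$ as before. Then \eqref{eq:Q} and $xQ_{0}=Q_{1}+Q_{0}$ give $\int Q_{n}v_{r}\dd m=b_{n}-rb_{n+1}+r\delta_{n,0}$. Comparing moments as in Step 2, we obtain for $N$ large
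\begin{equation*}
v_{r}\,m=\Big(r+\sum_{n\geqslant0}(b_{n}-rb_{n+1})Q_{n}\Big)\MP .
\end{equation*}
Since $0\leqslant b_{n}\leqslant2(a_{1}\theta)^{n}$ for $n\geqslant1$, we have $r\to\beta$, and the function in brackets tends to $1+\beta$ uniformly on $J$.

To check \eqref{eq:H}, fix $n\geqslant1$ and put $R=Q_{n-1}Q_{n+1}$ and $L=\ln(Q_{n}^{2}/R)=\ln(1+x/R)$. On the interval $[N-2,N]$,
\begin{equation*}
0<\frac{x}{R}\leqslant\frac{N}{(N-6)^{2n}},\qquad\frac{2n}{x}\leqslant\frac{R'}{R}\leqslant\frac{2n}{N-6},\qquad -L'=\frac{x}{R+x}\left(\frac{R'}{R}-\frac1x\right).
\end{equation*}
Hence, for all $t\geqslant0$ and $\xi\in[N-2,N]$,
\begin{equation}\label{eq:L}
0\leqslant L(N)-tL'(\xi)\leqslant\theta^{n},\qquad\text{where}\quad\theta=\frac{N}{(N-6)^{2}}\left(1+\frac{2t}{N-6}\right).
\end{equation}
Note that $\theta\to0$ when $t=O(N\ln(N))$.

\medskip
\emph{Brownian motion.} Here $\ln(a_{n}^{2}/(a_{n-1}a_{n+1}))=L(N)-t_{c}L'(N)$, so \eqref{eq:L} applies, and $a_{1}=(N-1)e^{-t_{c}/(N-1)}\to\beta$.

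\medskip
\emph{The pure walk.} Consider $\varphi_{\mathrm{tr}}^{\ast k}$ with $k_{c}-\sqrt{N}\leqslant k\leqslant k_{c}$. Then $a_{n}=Q_{n}(N)^{1-k}Q_{n}(N-2)^{k}$, and by the mean value theorem there is $\xi\in[N-2,N]$ such that
\begin{equation*}
\ln\frac{a_{n}^{2}}{a_{n-1}a_{n+1}}=L(N)+k\big(L(N-2)-L(N)\big)=L(N)-2kL'(\xi).
\end{equation*}
So \eqref{eq:L} applies with $t=2k$, and $a_{1}=(N-1)\big(1-\frac{2}{N-1}\big)^{k}\to\beta$. The limits $\theta\to0$ and $a_{1}\to\beta$ are uniform over this range of $k$. At each point of $J$, the convergence of the densities is therefore uniform in $k$ as well.

\medskip
\emph{The lazy walk.} The state $\varphi^{\ast k_{c}}$ is the average of $\varphi_{\mathrm{tr}}^{\ast(k_{c}-X)}$, where $X$ is binomial with parameters $k_{c}$ and $1/N$. By Markov's inequality, $\mathbb{P}(X>\sqrt{N})=O(\ln(N)/\sqrt{N})$. Conditioning on $X\leqslant\sqrt{N}$ thus changes this state by $o(1)$ in norm. After conditioning, the density on $J$ is a convex combination of the densities of the previous paragraph, so it converges pointwise to $(1+\beta)/v_{\beta}$.
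\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban1} T.~Banica, \emph{Théorie des représentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris Sér. I Math. \textbf{322} (1996), 241--244.

\bibitem{Ban2} T.~Banica, \emph{Symmetries of a generic coaction}, Math. Ann. \textbf{314} (1999), 763--780.

\bibitem{Bia} P.~Biane, \emph{Introduction to random walks on noncommutative spaces}, Quantum potential theory, Springer, 2008, pp.~61--116.

\bibitem{BB} M.~Bo\.{z}ejko and W.~Bryc, \emph{On a class of free Lévy laws related to a regression problem}, J. Funct. Anal. \textbf{236} (2006), 59--77.

\bibitem{Bra} M.~Brannan, \emph{Approximation properties for free orthogonal and free unitary quantum groups}, J. Reine Angew. Math. \textbf{672} (2012), 223--251.

\bibitem{CFK} F.~Cipriani, U.~Franz and A.~Kula, \emph{Symmetries of Lévy processes on compact quantum groups, their Markov semigroups and potential theory}, J. Funct. Anal. \textbf{266} (2014), 2789--2844.

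\bibitem{Del1} J.~Delhaye, \emph{Brownian motion on the unitary quantum group. Construction and cutoff}, arXiv:2409.06552 (2024).

\bibitem{Del2} J.~Delhaye, \emph{Brownian motion on reflection quantum groups. Construction and cutoff}, arXiv:2601.18559 (2026).

\bibitem{DS} P.~Diaconis and M.~Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 159--179.

\bibitem{FHLUZ} U.~Franz, G.~Hong, F.~Lemeux, M.~Ulrich and H.~Zhang, \emph{Hypercontractivity of heat semigroups on free quantum groups}, J. Operator Theory \textbf{77} (2017), 61--76.

\bibitem{FKS} U.~Franz, A.~Kula and A.~Skalski, \emph{Lévy processes on quantum permutation groups}, Noncommutative analysis, operator theory and applications, Birkhäuser, 2016, pp.~193--259.

\bibitem{Fre} A.~Freslon, \emph{Cut-off phenomenon for random walks on free orthogonal quantum groups}, Probab. Theory Related Fields \textbf{174} (2019), 731--760.

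\bibitem{FTW} A.~Freslon, L.~Teyssier and S.~Wang, \emph{Cutoff profiles for quantum Lévy processes and quantum random transpositions}, Probab. Theory Related Fields \textbf{183} (2022), 1285--1327; arXiv:2010.03273.

\bibitem{NS} A.~Nica and R.~Speicher, \emph{Lectures on the combinatorics of free probability}, London Math. Soc. Lecture Note Series, vol.~335, Cambridge University Press, 2006.

\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Colloquium Publications, vol.~23, American Mathematical Society, 1975.

\bibitem{Tey} L.~Teyssier, \emph{Limit profile for random transpositions}, Ann. Probab. \textbf{48} (2020), 2323--2343.

\bibitem{Wan1} Sh.~Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995), 671--692.

\bibitem{Wan2} Sh.~Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. \textbf{195} (1998), 195--211.

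\end{thebibliography}

\end{document}
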